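\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\us}{u^{(\sigma)}}
\newcommand{\rs}{r^{(\sigma)}}
\newcommand{\zs}{z^{(\sigma)}}
\newcommand{\ud}{u^{(T)}}
\newcommand{\rd}{r^{(T)}}

\title{A short proof of the turnpike theorem for optimal
boundary control of hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Gugat and Hante proved that, for a linear $2\times2$ hyperbolic system
with a quadratic cost on the boundary traces, the $L^2$-distance between
the dynamic and the static optimal solution is bounded independently of
the time horizon. We derive their theorem from one energy estimate and a
comparison with the constant static control. The system is written as a
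conservation law, which turns the linear part of the cost into a time
derivative. No adjoint evolution equation and no dynamic optimality system
is needed. The same argument proves their theorem on integer-valued
controls and extends it to every positive switching penalty, a case that
they left open.

\medskip
\noindent AMS: 35L04, 49K20, 49N10

\section{Introduction}\label{intro}

Gas pipelines and open channels are operated through their end points,
often over long periods. In such a situation one would like to replace the
dynamic optimal control problem by the much smaller problem of finding the
best steady state. A turnpike theorem bounds the error of this replacement.
For linear $2\times2$ hyperbolic systems with boundary control and boundary
observation, Gugat and Hante \cite[Theorem~1]{GH} showed that the error in
the control and in the state, measured in $L^2$ over $(0,T)$, stays bounded
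as $T\to\infty$. The purpose of this paper is to give a short proof of
that result.

The notion of a turnpike comes from economics \cite{DSS}. For partial
differential equations see \cite{PZ}, and for boundary control of the wave
equation see \cite{GTZ}. The abstract theorem of \cite{NT} admits unbounded
control operators, but its observation operator is bounded, which excludes
a cost on traces. In \cite{G} the result of \cite{GH} is extended to
strongly convex costs.

The proof in \cite{GH} estimates the gradient of the dynamic cost at the
static optimal control. It uses a dynamic and a static adjoint system, two
optimality systems, three Lyapunov functionals, and trace estimates that
are summed over unit time intervals. The closest recent work is that of
Yang \cite{Y}, who obtains a stronger, exponential estimate for systems
with constant coefficients in several space dimensions. That proof has a
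direct forward energy estimate, of which our Lemma~\ref{energy} is the
one-dimensional counterpart. It also uses an energy estimate for the
backward adjoint system, a duality identity between the two systems, the
well-posedness of the stationary adjoint problem, and optimality conditions
for both control problems. Of these ingredients we keep only the forward
estimate and the static optimality condition, which we reduce to linear
algebra in $\R^4$.

Our strategy is taken from dissipativity theory. Subtracting from the cost
the derivative of a linear storage function, given by a static Lagrange
multiplier, is the ``rotated cost'' of \cite{DAR}. Its use for turnpike
theorems is developed in \cite{DGSW}, \cite{FKJB} and, for distributed
controls in infinite dimensions, \cite{TZ}. Comparison with a cheap control
is used in \cite{GL}, \cite{GHSZ} for costs that track a given steady
state. What we add is the observation that for the problem of \cite{GH} the
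rotation can be done entirely on the four boundary values, by means of the
fundamental matrix of the steady-state equation. (Fundamental matrices play
a related role in the design of integral controllers in \cite{TADX}.) The
unboundedness of the control and observation operators then causes no
difficulty. Moreover, the resulting identity can be applied between any two
switches of an integer-valued control. This gives \cite[Theorem~2]{GH}
without its lower bound on the switching penalty. For mixed-integer
turnpikes in discrete time see \cite{FM}.

Section~\ref{results} contains the setting and the two theorems.
Section~\ref{unconstrained} is the complete proof of the main theorem, and
Section~\ref{integer} treats the integer constraint. Section~\ref{gas}
interprets the conservation law for a gas pipeline, and
Section~\ref{conclusions} concludes.

\section{Problem setting and main results}\label{results}

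\subsection{The hyperbolic system}

Let $L>0$ and $\eta_0\le0$. Let $D=\operatorname{diag}(d_+,d_-)$ with
$d_\pm\in C^1([0,L])$ and $d_-<0<d_+$, and let
$M\in C([0,L];\R^{2\times2})$. We assume that there are $\mu_\pm>0$ and
$\nu_a<0$ such that $E(x)=\operatorname{diag}({\rm e}^{-\mu_+x},{\rm e}^{\mu_-x})$
satisfies
\begin{equation}\label{assumption}
(ED)'+\eta_0\,(EM+M^\top E)\le\nu_a\,E\qquad\text{on }[0,L]
\end{equation}
in the sense of quadratic forms. This is the first of the two matrix
inequalities assumed in \cite{GH}. The second one concerns the adjoint
system and will not be used.

Put $X=L^2((0,L);\R^2)$ and $H=L^2((0,T);\R^2)$, and write $|\cdot|$ for
the Euclidean norm. The state $r=(r_+,r_-)^\top$ of a control
$u=(u_+,u_-)^\top\in H$ is the solution of
\begin{gather}
r_t+D\,r_x=\eta_0\,M\,r\qquad\text{in }(0,T)\times(0,L),\label{pde}\\
r(0,x)=0,\qquad r_+(t,0)=u_+(t),\qquad r_-(t,L)=u_-(t).\label{data}
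\end{gather}
As in \cite{GH}, we take as known the classical well-posedness for fixed
$T$, obtained by the method of characteristics (see also
\cite[Appendix~A]{BC}): there is a unique solution $r\in C([0,T];X)$, its
traces $r(\cdot,0)$ and $r(\cdot,L)$ lie in $H$, and all three depend
linearly and continuously on $u$. No uniformity in $T$ is assumed.

If $u$ is smooth with compact support in $(0,T)$, then $r_t$ is the state
of $u'$, and \eqref{pde} shows that $r\in H^1((0,T)\times(0,L);\R^2)$. The
two integrations by parts below are carried out for such controls. Their
integrated forms extend to all $u\in H$ by density.

A \emph{steady state} is a solution $R\in C^1([0,L];\R^2)$ of
$DR'=\eta_0MR$. Its \emph{control} is the vector $(R_+(0),R_-(L))^\top$,
which we also regard as a constant function in $H$. We collect the four
boundary values in the vectors
\[
BR=\bigl(R(0),R(L)\bigr)\in\R^4,\qquad
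Br(t)=\bigl(r(t,0),r(t,L)\bigr)\in\R^4 .
\]

\subsection{Optimal boundary control without constraints}

Let $f_0(y)=\frac12y^\top A_0y+c_0^\top y$ and
$f_L(y)=\frac12y^\top A_Ly+c_L^\top y$, where $c_0,c_L\in\R^2$ and
$A_0,A_L\in\R^{2\times2}$ are symmetric and positive definite. For
$z=(a,b)\in\R^2\times\R^2$ put
\[
f(z)=f_0(a_+,a_-)+f_L(b_-,b_+).
\]
The quadratic part $q$ of $f$ satisfies
$\kappa|z|^2\le q(z)\le\kappa^{-1}|z|^2$ for some $\kappa>0$. In this
notation the dynamic problem of \cite{GH} is
\begin{equation}\label{dynamic}
\min_{u\in H}\;J_T(u),\qquad J_T(u)=\int_0^Tf(Br(t))\,dt,
\end{equation}
where $r$ is the state of $u$, and the static problem is
\begin{equation}\label{static}
\min\,\{f(BR):R\text{ is a steady state}\}.
\end{equation}
Both objective functions are continuous and strongly convex, so each
problem has exactly one solution. Steady states correspond one-to-one to
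their controls (Remark~\ref{bijection}), so \eqref{static} can equally be
read as a minimization over controls in $\R^2$.

\begin{theorem}[{\cite[Theorem~1]{GH}}]\label{main}
Let $\ud$ be the solution of \eqref{dynamic}, with state $\rd$, and let
$\rs$ be the solution of \eqref{static}, with control $\us$. There are
constants $\bar C,\tilde D>0$ such that for every $T>0$
\begin{align}
\int_0^T|\ud(t)-\us|^2\,dt&\le\bar C,\label{controlbound}\\
\int_0^T\!\!\int_0^L|\rd(t,x)-\rs(x)|^2\,dx\,dt&\le\tilde D.\label{statebound}
\end{align}
In particular, $\int_0^1|\ud(Ts)-\us|^2\,ds\le\bar C/T$.
\end{theorem}

\subsection{Optimal boundary control with an integer constraint}

Let $\mathcal F\subset\mathbb Z$ be finite with $0\in\mathcal F$, and let
$\nu>0$. With $\operatorname{Var}$ denoting the total variation, consider
\begin{equation}\label{dynamicint}
\min\,\{J_T(u)+\nu\,T\operatorname{Var}(u_+):
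u\in H,\ u_+(t)\in\mathcal F\text{ a.e.}\}
\end{equation}
and its static counterpart
\begin{equation}\label{staticint}
\min\,\{f(BR):R\text{ is a steady state},\ R_+(0)\in\mathcal F\}.
\end{equation}
An admissible $u_+$ of finite variation agrees almost everywhere with a
step function that has at most $\operatorname{Var}(u_+)$ jumps, and we
identify it with this step function.

\begin{theorem}\label{mainint}
For every $\nu>0$ there are $T_0,\bar C,\tilde D>0$ with the following
property. If $T\ge T_0$ and $\ud$ solves \eqref{dynamicint}, with state
$\rd$, then \eqref{staticint} has a solution $\rs$, with control $\us$,
such that $\ud_+\equiv\us_+$ on $[0,T]$ and
\eqref{controlbound}, \eqref{statebound} hold.
\end{theorem}

In \cite[Theorem~2]{GH} this is proved for the running cost
\[
(1-\lambda)\,\bigl|(r_+(t,L),r_-(t,0))^\top-R^\flat\bigr|^2+\lambda\,|u(t)|^2,
\qquad 0<\lambda<1,\quad R^\flat\in\R^2,
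\]
which is of the form $f(Br(t))$ up to an additive constant, under the
additional hypothesis $\nu>(1-\lambda)|R^\flat|^2$. The case of smaller
$\nu$ is posed as a question in the conclusions of that paper.

\section{Analysis of the unconstrained problem}\label{unconstrained}

From now on $c$, $C$, $C_1$, $C_2$ and $K$ denote positive constants that
do not depend on $T$, on $\nu$ or on the control. The value of $C$ may
change from line to line.

\subsection{An energy estimate}

The first lemma is the usual weighted energy inequality, compare \cite{BC}
and \cite{Y}.

\begin{lemma}\label{energy}
There is a constant $K$ such that for every steady state $R$ with control
$v$, every $u\in H$ with state $r$, and every $t\in[0,T]$,
\[
\|r(t)-R\|_X^2+\int_0^t\bigl(\|r(s)-R\|_X^2+|Br(s)-BR|^2\bigr)\,ds
\le K\bigl(\|R\|_X^2+\|u-v\|_H^2\bigr).
\]
\end{lemma}

\begin{proof}
The difference $w=r-R$ solves \eqref{pde} with $w(0)=-R$. Since $E$ and
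$ED$ are symmetric, \eqref{assumption} gives
\begin{equation}\label{local}
(w^\top Ew)_t+(w^\top EDw)_x
=w^\top\bigl[(ED)'+\eta_0(EM+M^\top E)\bigr]w\le\nu_a\,w^\top Ew.
\end{equation}
The expression $[w^\top EDw]_{x=0}^{x=L}$ is a linear combination of the
squares of the four entries of $Bw$. The coefficients of $w_+(s,L)^2$ and
$w_-(s,0)^2$ are positive because $d_-<0<d_+$. The other two entries form
the vector $u(s)-v$. Hence
\[
[w^\top EDw]_{x=0}^{x=L}\ge c\,|Bw(s)|^2-C\,|u(s)-v|^2 .
\]
Now integrate \eqref{local} over $(0,t)\times(0,L)$, and use $\nu_a<0$ and
$cI\le E\le CI$.
\end{proof}

\subsection{An identity for the cost}

Let $\Phi$ be the fundamental matrix of the steady-state equation, that is,
$D\Phi'=\eta_0M\Phi$ and $\Phi(0)=I$. Since
$(\Phi^{-1})'=-\eta_0\Phi^{-1}D^{-1}M$, multiplication by
$\Phi^{-1}D^{-1}$ turns \eqref{pde} into the conservation law
\[
(\Phi^{-1}D^{-1}r)_t+(\Phi^{-1}r)_x=0 .
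\]
Define $m(t)\in\R^2$ and the linear map $G:\R^4\to\R^2$ by
\[
m(t)=\int_0^L\Phi(x)^{-1}D(x)^{-1}r(t,x)\,dx,\qquad
G(a,b)=a-\Phi(L)^{-1}b .
\]
Integration of the conservation law over $(0,t)\times(0,L)$ and the
Cauchy--Schwarz inequality give
\begin{equation}\label{balance}
m(t)=\int_0^tG\,Br(s)\,ds,\qquad |m(t)|\le C\,\|r(t)\|_X .
\end{equation}
The steady states are the functions $\Phi(\cdot)a$ with $a\in\R^2$, so
their boundary vectors form exactly the kernel of $G$.

\begin{lemma}\label{identity}
Let $\zs=B\rs$. There is a vector $p\in\R^2$, independent of $T$, such that
for every $u\in H$ with state $r$
\begin{equation}\label{cost}
J_T(u)-Tf(\zs)=p^\top m(T)+\int_0^Tq\bigl(Br(t)-\zs\bigr)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The point $\zs$ minimizes $f$ on $\ker G$. Thus $\nabla f(\zs)$ is
orthogonal to $\ker G$, so it equals $G^\top p$ for some $p\in\R^2$. As
$G\zs=0$, Taylor's formula reads
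\[
f(z)-f(\zs)=p^\top Gz+q(z-\zs)\qquad(z\in\R^4).
\]
Put $z=Br(t)$, integrate over $(0,T)$ and use \eqref{balance}.
\end{proof}

\subsection{Comparison with the static optimal control}

\begin{proof}[Proof of Theorem~\ref{main}]
For $u\in H$ write $\delta=\|u-\us\|_H$. By Lemma~\ref{energy} with $R=\rs$
and by \eqref{balance}, the two terms on the right of \eqref{cost} satisfy
\begin{equation}\label{terms}
|p^\top m(T)|\le C_1(1+\delta),\qquad
\kappa\,\delta^2\le\int_0^Tq(Br-\zs)\,dt\le C_1(1+\delta^2).
\end{equation}
The lower bound holds because the entries of $u-\us$ are among those of
$Br-\zs$. We apply \eqref{cost} and \eqref{terms} to $\ud$ and to the
constant control $\us$, for which $\delta=0$. Since $\ud$ is optimal, the
number $\delta_T=\|\ud-\us\|_H$ satisfies
\[
\kappa\,\delta_T^2-C_1(1+\delta_T)
\le J_T(\ud)-Tf(\zs)\le J_T(\us)-Tf(\zs)\le2C_1 .
\]
Hence $\delta_T^2\le\bar C:=C_1^2/\kappa^2+6C_1/\kappa$, which is
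\eqref{controlbound}. Lemma~\ref{energy} now gives \eqref{statebound} with
$\tilde D=K(\|\rs\|_X^2+\bar C)$. The last assertion follows by
substituting $t=Ts$.
\end{proof}

\begin{remark}\label{bijection}
If a steady state $R$ has control zero, then Lemma~\ref{energy} with $u=0$
gives $T\|R\|_X^2\le K\|R\|_X^2$ for all $T$, so $R=0$. Since the steady
states form a two-dimensional space, every vector in $\R^2$ is the control
of exactly one of them.
\end{remark}

\begin{remark}
In \cite[Remark~2]{GH} the definiteness of $q$ is relaxed to coercivity
along trajectories: $\int_0^Tq(Br)\,dt\ge\kappa\|u\|_H^2$ for all $T$ and
all $u\in H$ with state $r$. Our proof of Theorem~\ref{main} covers this
case too. Let $\hat r$ be the solution of \eqref{pde}, \eqref{data} for the
constant control $\us$, and write $Br-\zs=B(r-\hat r)+(B\hat r-\zs)$. Here
$r-\hat r$ is the state of $u-\us$. By Lemma~\ref{energy} the two summands
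have $L^2$-norms at most $C\delta$ and $C$. Expanding $q$ gives
$\int_0^Tq(Br-\zs)\,dt\ge\kappa\delta^2-C(1+\delta)$, which can replace the
lower bound in \eqref{terms}.
\end{remark}

\section{Analysis of the integer-constrained problem}\label{integer}

\subsection{The cost between two switches}

For $\alpha\in\mathcal F$ let $R^\alpha$ minimize $f(BR)$ on the line of
steady states with $R_+(0)=\alpha$. Let $u^\alpha$ be its control and
$z^\alpha=BR^\alpha$. The optimal value of \eqref{staticint} is
$f_*=\min_{\alpha\in\mathcal F}f(z^\alpha)$. Since $\mathcal F$ is finite,
all constants below can be chosen independently of $\alpha$.

\begin{lemma}\label{identityint}
For each $\alpha\in\mathcal F$ there is $p_\alpha\in\R^2$, independent of
$T$, such that, whenever $u\in H$ satisfies $u_+=\alpha$ on
$(s,t)\subset(0,T)$,
\[
\int_s^tf(Br)\,d\tau-(t-s)f(z^\alpha)
=p_\alpha^\top\bigl(m(t)-m(s)\bigr)+\int_s^tq(Br-z^\alpha)\,d\tau .
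\]
\end{lemma}

\begin{proof}
The point $z^\alpha$ minimizes $f$ subject to $Gz=0$ and $z_1=\alpha$,
where $z_1=a_+$ is the first entry of $z=(a,b)$. So $\nabla f(z^\alpha)$ is
the sum of a vector $G^\top p_\alpha$ and a multiple of the first unit
vector. For all $z$ with $z_1=\alpha$, Taylor's formula therefore gives
$f(z)-f(z^\alpha)=p_\alpha^\top Gz+q(z-z^\alpha)$. Put $z=Br(\tau)$,
integrate over $(s,t)$ and use \eqref{balance}.
\end{proof}

\subsection{Optimal controls do not switch on long horizons}

\begin{proof}[Proof of Theorem~\ref{mainint}]
Let $T\ge1$, let $u=\ud$ solve \eqref{dynamicint}, and let $k$ be the
number of jumps of $u_+$. The constant controls $u^\alpha$ are admissible
and have no switching cost. By Lemma~\ref{identityint} on $(0,T)$,
\eqref{balance} and Lemma~\ref{energy} with $R=R^\alpha$, they satisfy
$J_T(u^\alpha)\le Tf(z^\alpha)+C$. Hence
\begin{equation}\label{upper}
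J_T(u)+\nu\,Tk\le Tf_*+C .
\end{equation}

The zero control is admissible as well, so $J_T(u)\le J_T(0)=0$. Together
with $f(z)\ge\frac\kappa2|z|^2-C$ this gives $\|u\|_H^2\le CT$. By
Lemma~\ref{energy} with $R=0$ and \eqref{balance}, we get
$|m(t)|\le C\sqrt T$ on $[0,T]$. Adding the identities of
Lemma~\ref{identityint} over the $k+1$ intervals on which $u_+$ is
constant, and using $q\ge0$, we obtain
\[
J_T(u)\ge\int_0^Tf(z^{u_+(t)})\,dt-C\,(k+1)\sqrt T .
\]
In view of \eqref{upper}, this implies
\begin{equation}\label{switch}
\nu\,k+\frac1T\int_0^T\bigl(f(z^{u_+(t)})-f_*\bigr)\,dt
\le\frac{C_2\,(k+1)}{\sqrt T}.
\end{equation}

Both terms on the left are nonnegative. If $k\ge1$, then \eqref{switch}
forces $\nu\le2C_2/\sqrt T$. So for $T>(2C_2/\nu)^2$ we have $k=0$, that
is, $u_+\equiv\alpha$ for some $\alpha\in\mathcal F$. Now \eqref{switch}
reads $f(z^\alpha)-f_*\le C_2/\sqrt T$. The left side takes only finitely
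many values, none of which depends on $T$, so it vanishes once $T$ is large
enough. Then $\rs:=R^\alpha$ solves \eqref{staticint}, and its control is
$\us=u^\alpha$.

Finally, $u$ and $\us$ both have the constant first component $\alpha$.
Thus $J_T(u)\le J_T(\us)$, and by Lemma~\ref{identityint} both controls
satisfy \eqref{cost} with $p=p_\alpha$ and $\zs=z^\alpha$. The proof of
Theorem~\ref{main} now applies without change and gives
\eqref{controlbound} and \eqref{statebound}.
\end{proof}

\section{Interpretation for gas pipeline flow}\label{gas}

The linearized pipeline model of \cite[Section~5]{GH} has the form
\[
\varrho_t+j_x=0,\qquad
j_t+c_s^2\,\varrho_x=\beta_1(x)\,\varrho+\beta_2(x)\,j ,
\]
where $c_s$ is the speed of sound and $\varrho$, $j$ are the deviations of
density and mass flux from a stationary flow. In the variables
$r_\pm=j\pm c_s\varrho$ this is \eqref{pde} with
$D=\operatorname{diag}(c_s,-c_s)$ and a matrix $M$ with two equal rows.
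Hence $(1,1)D^{-1}M=0$, so $(1,1)\Phi^{-1}\equiv(1,1)$ and
\[
(1,1)\,m(t)=2\int_0^L\varrho(t,x)\,dx .
\]
The sum of the two equations in \eqref{balance} is thus the mass balance of
the pipe, and $m$ can be viewed as a two-component inventory. By
\eqref{cost}, a dynamic control can undercut the static cost $Tf(\zs)$ only
through the change of this inventory, valued at the fixed prices $p$.

\section{Conclusions}\label{conclusions}

The turnpike theorem of Gugat and Hante follows from two integrations by
parts and one comparison of costs. A deviation of $L^2$-size $\delta$ from
the static optimal control costs at least $\kappa\delta^2$ and gains at
most $C_1(1+\delta)$, whatever the horizon. Under the integer constraint, a
switch costs at least $\nu T$ and gains at most $O(\sqrt T)$, so every
positive $\nu$ suffices. This last argument relies on the factor $T$ in the
penalty of \eqref{dynamicint}, and we make no claim for switching costs
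that are independent of the horizon.

\end{document}
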